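# The finiteness theorem for local cohomology, by embedding in complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Grothendieck's finiteness theorem for the local cohomology of a coherent sheaf by induction on the cohomological degree. The sheaf is embedded in a sum of complete intersections having large depth along the given closed set, and is then replaced by the cokernel. No local duality, spectral sequence or annihilator theorem is used. We obtain the theorem in each single degree, and the necessary and sufficient condition in terms of depth, on any scheme locally embeddable in a Gorenstein scheme.

## Introduction

Let $F$ be a coherent sheaf on a scheme $X$, and $Y$ a closed subset. The finiteness theorem of [SGA 2, VIII 2.1–2.3] deduces the coherence of the sheaves $\underline H^i_Y(F)$ from conditions at the points of $X-Y$. The comparison and existence theorems of that seminar, and its local Lefschetz theorems, rest on it. The theorem has two forms. One is a sufficient condition for coherence in a single degree $i$. The other is a necessary and sufficient condition, in terms of depth, for coherence in all degrees $i\le n$. We prove both.

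Grothendieck's proof uses local duality, a biduality spectral sequence, and a study of Ext sheaves with supports (Exposés IV–VII and VIII 1). The later treatments in [BS, Ch. 9] and [St] derive the depth criterion from Faltings' annihilator theorem [F1], [F2]. They first show that a power of the ideal of $Y$ kills the cohomology, and then pass from annihilation to finiteness. That method has been extended to more general rings by Khashyarmanesh–Salarian [KS] and Kawasaki [K2], and to complexes by Takahashi [T]. All these statements concern a whole range of degrees. Another approach, due to Deligne, goes through the perverse $t$-structure on coherent complexes [B].

Our proof is a dimension shift. We construct an exact sequence of coherent sheaves
$$0\to F\to B\to F'\to 0$$
in which $B$ has no cohomology with support in $Y$ in degrees $\le i$. Then $\underline H^i_Y(F)\simeq\underline H^{i-1}_Y(F')$, and in degree $0$ there is nothing to prove. We take for $B$ a sum of complete intersections, found by prime avoidance. Since these are Cohen–Macaulay, the same sequence also shifts the hypothesis from $(F,i)$ to $(F',i-1)$.

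No. 1 lists the textbook facts that we use, and no. 2 constructs $B$. No. 3 proves the theorem, and no. 4 contains some complements.

Several ingredients are borrowed. Embedding modules over a Gorenstein ring in modules of finite projective dimension is a classical device [AB], [Fo]. The nearest precedent we know for its use here is the step in [B] where duality supplies a map to a complex of large depth with a prescribed generic stalk. Corollary 2.2 is well known, and is usually deduced from local duality. Lemma 3.3, the connectedness argument in step B, and the converse 3.4 follow [SGA 2, VII 2.2 and VIII 2]. All of these are proved below in the form we need. The contribution of this note is the control of depth in Proposition 2.1 and the induction it permits, which we have not seen elsewhere.

## 1. Recollections

Rings are noetherian, and "finite" means finitely generated. The unit ideal has height $+\infty$. The zero module has depth $+\infty$ and dimension $-\infty$.

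For a point $x$ of a locally noetherian scheme and a coherent sheaf $F$, we write $H^j_x(F)=H^j_{\mathfrak m_x}(F_x)$. This is zero for $j<0$, including $j=-\infty$. For $y\in\overline{\{x\}}$ we put
$$d(x,y)=\dim\mathcal O_{\overline{\{x\}},\,y}.$$
On $\operatorname{Spec}A$ we identify points with prime ideals and modules with sheaves.

**1.1. Local cohomology** ([BS, Ch. 1–6 and 20], [BH, 1.2 and 3.5]). Let $I$ be an ideal of $A$, let $Y=V(I)$, and let $M$ be a finite module.

1. The module $H^j_I(M)$ is supported in $Y$, its formation commutes with localization, and the associated sheaf is $\underline H^j_Y(M)$. It can be computed over any quotient of $A$ acting on $M$. In particular it does not change when $I$ is replaced by $I+\operatorname{Ann}M$.
2. One has $\operatorname{Ass}(M/\Gamma_IM)=\operatorname{Ass}M-Y$, and $H^j_I(M)=H^j_I(M/\Gamma_IM)$ for $j\ge1$.
3. One has $H^j_I(M)=0$ if $j>\dim M_y$ for all $y\in Y$, and also if $j<\operatorname{depth}M_y$ for all $y\in Y$. The depth of $M_x$ is the least $j$ such that $H^j_x(M)\ne0$.

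**1.2. Gorenstein rings** ([BH, 2.1, 3.1 and 3.2]). Let $A$ be a Gorenstein ring, for example a regular ring. We do not assume its dimension finite. By a *complete intersection of codimension $h$* we mean a module $A/(f_1,\dots,f_h)$, where the ideal $(f_1,\dots,f_h)$ has height $h$.

1. For primes $x\subset y$ one has $d(x,y)=\operatorname{ht}y-\operatorname{ht}x$.
2. If $B$ is a complete intersection of codimension $h$ and $x\in\operatorname{Supp}B$, then $B_x$ is a Gorenstein local ring of dimension and depth $\operatorname{ht}x-h$. The quotient of $B_x$ by any of its associated primes has that same dimension.
3. Every finite module over an artinian Gorenstein local ring embeds in a finite free module, since such a ring is the injective hull of its residue field.

## 2. Embedding a module in complete intersections

**Proposition 2.1.** *Let $A$ be a Gorenstein ring, $I$ an ideal, $M$ a finite module and $n$ an integer. Suppose that*
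$$\operatorname{ht}I>n,\qquad \operatorname{ht}(I+q)>n+\operatorname{ht}q\quad\text{for all }q\in\operatorname{Ass}M.$$
*Then $M$ embeds in a finite direct sum $B$ of complete intersections such that*
$$\operatorname{depth}B_x>n-d(x,y)\qquad\text{for all primes }x\subset y\text{ with }y\in V(I).\tag{2.1}$$

*Proof.* By primary decomposition, $M$ embeds in a finite sum of finite modules, each having a single associated prime, which belongs to $\operatorname{Ass}M$. So we may assume $\operatorname{Ass}M=\{q\}$. Then $\operatorname{Ann}M$ has radical $q$. Put $h=\operatorname{ht}q$.

We choose $f_1,\dots,f_h\in\operatorname{Ann}M$ successively, so that the ideals $J_k=(f_1,\dots,f_k)$ satisfy
$$\operatorname{ht}J_k=k,\qquad \operatorname{ht}(I+J_k)>n+k.$$
This holds for $J_0=0$. Suppose it holds for some $k<h$. Consider the primes of height $k$ containing $J_k$, and the primes of height $n+k+1$ containing $I+J_k$. They are minimal over these respective ideals, so they are finite in number. None of them contains $q$, because $k<h$ and $n+k+1\le n+h<\operatorname{ht}(I+q)$. Hence some $f_{k+1}\in\operatorname{Ann}M$ lies outside all of them. This element has the required properties, the upper bound $\operatorname{ht}J_{k+1}\le k+1$ being Krull's theorem.

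Put $C=A/J_h$. Then $M_q$ is a finite module over the artinian Gorenstein ring $C_q$, so it embeds in some $C_q^r$. Clearing denominators gives a map $M\to C^r$ which is injective at $q$. Its kernel vanishes at $q$ and can have no other associated prime, so it is zero.

Take $B=C^r$. If $x\in\operatorname{Supp}B$ and $x\subset y\in V(I)$, then $y$ contains $I+J_h$, whence
$$\operatorname{depth}B_x+d(x,y)=(\operatorname{ht}x-h)+(\operatorname{ht}y-\operatorname{ht}x)=\operatorname{ht}y-h>n.$$
If $x\notin\operatorname{Supp}B$, the inequality (2.1) is trivial. ∎

For $I=A$ the hypotheses always hold, so every finite module embeds in a sum of complete intersections. This has the following consequence.

**Corollary 2.2.** *Let $(A,\mathfrak m)$ be a Gorenstein local ring, $M$ a finite module and $q\in\operatorname{Ass}M$. Put $j=\dim A/q$. Then $H^j_{\mathfrak m}(M)\neq0$.*

*Proof.* Take $m\in M$ with annihilator $q$, and embed $M$ in a finite sum of complete intersections. The prime $q$ is the intersection of the annihilators of the components of $m$, so it equals one of them. We obtain a complete intersection $C$ and a map $M\to C$ sending $m$ to an element $b$ with annihilator $q$. By 1.2 (2), $C$ is Cohen–Macaulay of dimension $j$.

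Since $\operatorname{Ann}C\subset q$, there is a map $C\to M$ sending $1$ to $m$. The composite $C\to M\to C$ is multiplication by $b$. It therefore suffices to show that $b$ does not kill $H^j_{\mathfrak m}(C)$.

As $b\ne0$, there is a system of parameters $z_1,\dots,z_j$ of $C$ with $b\notin(z_1,\dots,z_j)$: take high powers of any system of parameters. It is a regular sequence, so $j$ successive connecting homomorphisms give an injection
$$C/(z_1,\dots,z_j)=H^0_{\mathfrak m}\bigl(C/(z_1,\dots,z_j)\bigr)\hookrightarrow H^j_{\mathfrak m}(C).$$
The element $b$ does not kill the module on the left. ∎

## 3. The finiteness theorem

Let $X$ be a locally noetherian scheme which is locally embeddable in a Gorenstein scheme, for example in a regular one. Let $Y$ be a closed subset, $u\colon U=X-Y\to X$ the inclusion, and $F$ a coherent sheaf on $X$. For $x\in U$ put
$$c(x)=\operatorname{codim}\bigl(\overline{\{x\}}\cap Y,\overline{\{x\}}\bigr)=\inf\bigl\{d(x,y): y\in\overline{\{x\}}\cap Y\bigr\}.$$
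This is an integer $\ge1$, or $+\infty$.

**Theorem 3.1** (cf. [SGA 2, VIII 2.1 and 2.2]). *For an integer $i$, the following conditions are equivalent:*

- (a) *$H^{i-c(x)}_x(F)=0$ for all $x\in U$;*
- (b) *$H^{i-1}_x(F)=0$ for all $x\in U$ with $c(x)=1$;*
- (c) *$H^{i-d(x,y)}_x(F)=0$ for all $x\in U$ and all $y\in\overline{\{x\}}\cap Y$.*

*When they hold, $\underline H^i_Y(F)$ is coherent.*

**Corollary 3.2** (cf. [SGA 2, VIII 2.3]). *For an integer $n$, the following conditions are equivalent:*

- (i) *$\operatorname{depth}F_x>n-c(x)$ for all $x\in U$;*
- (ii) *$\operatorname{depth}F_x\ge n$ for all $x\in U$ with $c(x)=1$;*
- (iii) *$\underline H^i_Y(F)$ is coherent for all $i\le n$;*
- (iv) *$R^iu_*(F|_U)$ is coherent for all $i<n$.*

The points with $c(x)=1$ are supplied by the following lemma.

**Lemma 3.3.** *Let $I$ be an ideal of a ring $A$, and let $q\subset y$ be primes with $I\not\subset q$ and $I\subset y$. There is a prime $x$ with $q\subset x\subset y$, $I\not\subset x$ and $d(x,y)=1$.*

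*Proof.* Take $f\in I-q$. In the local domain $R=A_y/qA_y$ it is a nonzero nonunit, so it extends to a system of parameters $f,g_2,\dots,g_e$. Choose a prime $x$ of $R$ containing $g_2,\dots,g_e$ with $\dim R/x=1$. It cannot contain $f$, and its inverse image in $A$ is the required prime. ∎

**Proof of 3.1.** Clearly (c) ⇒ (a) ⇒ (b). We assume (b), and prove (c) together with coherence.

Condition (b) is inherited by open subsets of $X$. Both conclusions are local, since (c) for a pair $(x,y)$ can be checked on any open neighbourhood of $y$. So we may assume that $X$ is closed in the spectrum of a Gorenstein ring $A$. Replacing $F$ by its direct image only adds points where the stalk is zero. We are thus reduced to
$$X=\operatorname{Spec}A,\qquad Y=V(I),\qquad F=M.$$

We argue by induction on $i$, for all such triples $(A,I,M)$. If $i\le0$, then (c) concerns negative degrees and $H^i_I(M)$ is a submodule of $M$, so both conclusions hold. Let $i\ge1$. Replacing $M$ by $M/\Gamma_IM$ changes neither $H^i_I(M)$ nor the stalks on $U$. We may therefore assume $\operatorname{Ass}M\subset U$.

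**A.** *If $q\in\operatorname{Ass}M$ and $y\in Y\cap V(q)$, then $d(q,y)\ne i$.*

Suppose $d(q,y)=i$, and take $x$ as in 3.3. Then $c(x)=1$ and $d(q,x)=i-1$. Corollary 2.2, applied to $M_x$, gives $H^{i-1}_x(M)\ne0$. This contradicts (b).

**B.** *Reduction to the case where $d(q,y)>i$ for all $q\in\operatorname{Ass}M$ and $y\in Y\cap V(q)$.*

It is enough to work near a given point $y_0\in Y$. Shrink $X$ to an affine neighbourhood of $y_0$ such that, for every $q\in\operatorname{Ass}M$, every irreducible component of $Y\cap V(q)$ contains $y_0$.

Any $y\in Y\cap V(q)$ is then joined to $y_0$ by saturated chains of primes in $Y\cap V(q)$, passing through the generic point of a component. At each step of such a chain, $d(q,\cdot)$ changes by $1$. By A it never takes the value $i$. So either $d(q,y)>i$ for all $y\in Y\cap V(q)$, or $d(q,y)<i$ for all such $y$. In the second case, call $q$ *small*.

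Let $J$ be the product of the small primes, and put $N=\Gamma_JM$. The associated primes of $M/N$ are associated primes of $M$ and are not small. The support of $N$ lies in the union of the $V(q)$ with $q$ small. Since $d(q,x)=d(q,y)-d(x,y)$ for $q\subset x\subset y$, it follows that
$$\dim N_x<i-d(x,y)\qquad\text{for all }x\subset y\in Y.$$
By 1.1 (3), we have $H^j_x(N)=0$ for $j\ge i-d(x,y)$. Taking $x=y$ in the displayed inequality, we also get $H^j_I(N)=0$ for $j\ge i$.

Hence $M\to M/N$ induces isomorphisms on $H^i_I$ and on all the $H_x^{i-d(x,y)}$. Replacing $M$ by $M/N$ thus affects neither the hypothesis nor the conclusions.

**C.** *Shifting the degree.*

We now have $\operatorname{ht}(I+q)>i+\operatorname{ht}q$ for all $q\in\operatorname{Ass}M$. Replace $I$ by $I+\operatorname{Ann}M$. This changes neither $H^i_I(M)$ nor the ideals $I+q$. It does not change (b) or (c) either, since these depend only on $Y\cap\operatorname{Supp}M$. Every prime containing $I$ now contains some $I+q$, so $\operatorname{ht}I>i$.

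Proposition 2.1, with $n=i$, gives an exact sequence of finite modules
$$0\to M\to B\to M'\to0.$$
By (2.1) and 1.1 (3), we have $H^j_x(B)=0$ for $x\subset y\in Y$ and $j\le i-d(x,y)$. Taking $x=y$ in (2.1), we also get $H^j_I(B)=0$ for $j\le i$. The connecting homomorphisms are therefore isomorphisms
$$H^{i-1}_I(M')\simeq H^i_I(M),\qquad H^{(i-1)-d(x,y)}_x(M')\simeq H^{i-d(x,y)}_x(M).$$

The second isomorphism, with $d(x,y)=1$, shows that $M'$ satisfies (b) in degree $i-1$. By induction, $H^{i-1}_I(M')$ is finite and $M'$ satisfies (c) in degree $i-1$. The two isomorphisms now show that $H^i_I(M)$ is finite and that $M$ satisfies (c) in degree $i$. ∎

**Proof of 3.2.** By 1.1 (3), condition (i) says that (a) holds for all $i\le n$, and (ii) says the same of (b). So the theorem gives (i) ⇔ (ii) ⇒ (iii).

The sheaf $\underline H^0_Y(F)$ is always coherent. The equivalence (iii) ⇔ (iv) therefore follows from the exact sequence
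$$0\to\underline H^0_Y(F)\to F\to u_*(F|_U)\to\underline H^1_Y(F)\to0$$
and the isomorphisms $R^iu_*(F|_U)\simeq\underline H^{i+1}_Y(F)$ for $i\ge1$.

It remains to prove (iii) ⇒ (ii). If $c(x)=1$, localize at a point $y\in\overline{\{x\}}\cap Y$ with $d(x,y)=1$, and apply the following lemma, which needs no hypothesis on the ring.

**Lemma 3.4.** *Let $(A,\mathfrak m)$ be a local ring, $x$ a prime with $\dim A/x=1$, and $I\subset\mathfrak m$ an ideal not contained in $x$. Let $M$ be a finite module such that $H^j_I(M)$ is finite for $j\le n$. Then $\operatorname{depth}M_x\ge n$.*

*Proof.* We use induction on $n$, the case $n\le0$ being trivial. Let $n\ge1$. Replacing $M$ by $M/\Gamma_IM$, we may assume $\mathfrak m\notin\operatorname{Ass}M$.

The ring $T=A/x$ is a local domain of dimension one, and $IT$ is a nonzero proper ideal. So $H^1_I(T)=\operatorname{Frac}(T)/T$, which is not finite. If $T$ embedded in $M$, the exact sequence
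$$H^0_I(M/T)\to H^1_I(T)\to H^1_I(M)$$
would make it finite. Hence $x\notin\operatorname{Ass}M$.

The only primes containing $x$ are $x$ and $\mathfrak m$. Neither is associated to $M$, so $x$ contains an $M$-regular element $g$. The exact sequences
$$H^j_I(M)\to H^j_I(M/gM)\to H^{j+1}_I(M)$$
show that $H^j_I(M/gM)$ is finite for $j\le n-1$. By induction, $\operatorname{depth}M_x=\operatorname{depth}(M/gM)_x+1\ge n$. ∎

This completes the proof of 3.2.

## 4. Complements

**Remark 4.1.** The implication (i) ⇒ (iii) of 3.2 needs only Proposition 2.1. Here is the whole argument in the affine case, by induction on $n$, the case $n\le0$ being trivial.

Replace $M$ by $M/\Gamma_IM$, and then $I$ by $I+\operatorname{Ann}M$. At an associated prime $q$ the depth is $0$, so (i) reads $\operatorname{ht}(I+q)>n+\operatorname{ht}q$. It follows that $\operatorname{ht}I>n$. Take $M\subset B$ as in 2.1. For $x\in U$ we have
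$$\operatorname{depth}(B/M)_x\ge\min(\operatorname{depth}B_x,\ \operatorname{depth}M_x-1)>n-1-c(x).$$
So $B/M$ satisfies (i) with $n-1$ in place of $n$. By induction, $H^j_I(M)\simeq H^{j-1}_I(B/M)$ is finite for $1\le j\le n$.

**Remark 4.2.** A footnote to [SGA 2, VIII 2.1] states that the local existence of a dualizing complex may replace the embedding in a regular scheme. That case is also covered by 3.1 and 3.2, because a ring with a dualizing complex is a quotient of a Gorenstein ring, by Kawasaki [K1, Cor. 1.4]. This theorem of Kawasaki is not used anywhere above.

**Remark 4.3.** Our method does not recover the results of [K2] for arbitrary Cohen–Macaulay rings. Indeed, 2.1 already fails over an artinian local ring which is not Gorenstein, where the injective hull of the residue field embeds in no free module.
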